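\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\def\cA{{\cal A}}\def\cC{{\cal C}}\def\cD{{\cal D}}\def\cF{{\cal F}}
\def\cG{{\cal G}}\def\cS{{\cal S}}\def\RR{{\mathbb R}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\vol}{vol}
\def\Im{\mathop{\rm Im}}\def\Re{\mathop{\rm Re}}

\title{Testing $AdS_6/CFT_5$ in Type IIB with polarized string webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify D3-branes dual to chiral operators of dimension ${\cal O}(N^2)$ in the 5d SCFTs engineered by $(p,q)$ 5-brane junctions. The operators are labeled by Minkowski decompositions $P=Q+Q'$ of the toric polygon. For every junction we derive a Bogomolny bound on axisymmetric D3-branes, equal to $3/2$ times the mixed area of $Q$ and $Q'$, which is the dimension predicted by field theory. An explicit D3-brane saturates it when $Q=Q'$. For three-legged junctions we prove that it is saturated for every decomposition. This yields the duals of the tri-antisymmetric operators of the $T_N$ theory, with $\Delta=\frac32k(N-k)$ for all $k/N$. We also obtain the dimensions of BPS string webs analytically for all junctions.
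\end{abstract}

\section{Introduction and summary}

Interacting five-dimensional SCFTs have no weakly coupled description \cite{Seiberg}, and much of what is known about them comes from 5-brane webs \cite{AHK}. When the 5-brane charges are large, a junction of 5-branes is described by one of the warped $AdS_6\times S^2\times\Sigma$ solutions of \cite{DGKU,DGU}. These dualities have been tested with sphere partition functions \cite{FU,U1}. Probe D3-branes that reach the boundary of $AdS_6$ have been identified with Wilson loops and surface defects \cite{U2,GU}.

For local operators, the main test is that of Bergman, Rodr\'iguez-G\'omez and Uhlemann \cite{BRU}, who matched operators of dimension ${\cal O}(N)$ with string webs in six families of theories. Further examples were added in \cite{CU}. The computations in \cite{BRU} proceed case by case, and they capture the dimension only to first order in the number of strings. The $T_N$ theory, however, has operators in the $k$-th antisymmetric representation of all three $SU(N)$ factors, with \cite{HTY}
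\begin{equation}\label{TNk}
 \Delta=\tfrac32\,k(N-k)~.
\end{equation}
A collection of $k$ string junctions gives $\frac32kN$, which is too large by a factor of two at $k=N/2$. Finding the correct bulk object was posed as a problem in \cite{BRU}, with the suggestion that it should resemble a $k$-string. To our knowledge the problem has remained open. Here we solve it, and derive the analog of (\ref{TNk}) as an energy bound for all junctions.

\subsection{Summary}

Consider a junction with $L$ legs, where leg $\ell$ consists of $N_\ell$ 5-branes with coprime charges $(p_\ell,q_\ell)$. We identify complex numbers with planar vectors, write $y\times y'=y^1y'^2-y^2y'^1$, and set
\begin{equation}
 n_\ell=q_\ell+ip_\ell~,\qquad e_\ell=in_\ell~,\qquad\text{so that}\quad y\times e_\ell=y\cdot n_\ell~.
\end{equation}
The $n_\ell$ are distinct and ordered counterclockwise. The toric polygon $P$ is the convex polygon with sides $N_\ell e_\ell$, outer normals $n_\ell$ and vertices $v_\ell=\sum_{j\le\ell}N_je_j$.

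Choose integers $0\le k_\ell\le N_\ell$ with $\sum k_\ell e_\ell=0$. They define convex polygons $Q$ and $Q'$, possibly degenerate, with sides $k_\ell e_\ell$ and $(N_\ell-k_\ell)e_\ell$, and $P=Q+Q'$. With the support function $s_Q(\xi)=\max_{y\in Q}\xi\cdot y$, their mixed area is
\begin{equation}\label{mixed}
 Q\cdot Q'=\Area(Q+Q')-\Area(Q)-\Area(Q')=\sum_\ell k_\ell\,s_{Q'}(n_\ell)~.
\end{equation}
Known rules for the Higgs branch predict a chiral operator in the representation $\bigotimes_\ell\Lambda^{k_\ell}$ of $\prod_\ell SU(N_\ell)$, whose dimension and $SU(2)_R$ spin $J$ are
\begin{equation}\label{main}
 \Delta=3J=\tfrac32\,Q\cdot Q'~.
\end{equation}
Examples are listed in table \ref{tab}. Our supergravity results are the following.
\begin{enumerate}
\item[(a)] For every $P$ and $Q$, the minimal energy of a string web with $k_\ell$ strings ending on leg $\ell$ is $\frac32Q\cdot P$. This is (\ref{main}) to first order in $Q$.
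\item[(b)] For every $P$ and $Q$, an axisymmetric D3-brane with fluxes $k_\ell$, as defined in sec.~\ref{sec:D3}, has $J=\frac12Q\cdot Q'$ and energy at least $\frac32Q\cdot Q'$.
\item[(c)] For every $P$, an explicit D3-brane saturates this bound at $Q=P/2$.
\item[(d)] For every triangle $P$ and every $Q\neq0,P$, there is a D3-brane saturating the bound. In particular, (\ref{TNk}) is reproduced for all $0<k<N$.
\end{enumerate}

\begin{table}
\centering
\begin{tabular}{lllc}
\toprule
theory & representation & $\Delta$ & D3-brane constructed for\\
\midrule
$T_N$ & $(\Lambda^k,\Lambda^k,\Lambda^k)$ & $\frac32k(N-k)$ & all $k$\\[1mm]
$Y_N$ & $(\Lambda^{2k},\Lambda^k,\Lambda^k)$ & $3k(N-k)$ & all $k$\\[1mm]
$+_{N,M}$ & $(\Lambda^k,\Lambda^k,\Lambda^l,\Lambda^l)$ & $\frac32(kM+lN-2kl)$ & $k=\frac N2$, $l=\frac M2$\\[1mm]
$X_{N,M}$ & $(\Lambda^k,\Lambda^k,\Lambda^l,\Lambda^l)$ & $3(kM+lN-2kl)$ & $k=\frac N2$, $l=\frac M2$\\[1mm]
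any $P$ & $\bigotimes_\ell\Lambda^{k_\ell}$ & $\frac32Q\cdot Q'$ & $k_\ell=\frac12N_\ell$\\
\bottomrule
\end{tabular}
\caption{Operators and their dimensions, with the theories named as in \cite{BRU}. The D3-brane bound equals the third column for all values of the labels.\label{tab}}
\end{table}

These are classical probe results, and the D3-brane description applies at large $N_\ell$ with $k_\ell/N_\ell$ fixed. As in \cite{BRU}, we call a configuration BPS if $\Delta=3J$. The branes in (d) are smooth away from the axis of rotation; on the axis we prove only that they close off with the correct boundary values. For $L\geq4$ and $Q\ne P/2$ we do not prove that the bound is attained. Solutions with 7-brane punctures are not considered.

The physical mechanism is the familiar polarization of many strings into a brane stabilized by flux \cite{BDS,HK}. The identification of the flux with the rank of an antisymmetric representation is borrowed from Wilson loops \cite{Y}. The bounds are calibrations in the sense of \cite{HL}. The proof of (d) combines Perron's method \cite{CIL} with convex envelopes in the spirit of \cite{ALL}.

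\subsection{Outline}
Sec.~\ref{sec:cft} obtains the prediction (\ref{main}). Sec.~\ref{sec:sugra} rewrites the supergravity solutions in terms of one convex function and proves an inequality special to triangles. Sec.~\ref{sec:bps} derives (a)--(d), in that order.

\section{5d SCFT case studies}\label{sec:cft}

This section applies existing field theory methods. Nothing in the later derivations depends on it.

\subsection{General junctions}

Let each external 5-brane end on its own 7-brane. According to the magnetic quiver prescription \cite{CHY,BBES}, a maximal decomposition into subwebs $\gamma_i$ with multiplicities $m_i$ describes a component of the Higgs branch, as the Coulomb branch of a 3d quiver with nodes $U(m_i)$. There are $\gamma_i\cdot\gamma_j$ edges between distinct nodes and $1+\frac12\gamma_i\cdot\gamma_i$ loops at node $i$ \cite[app.~B]{Sfold}. The pairing is the stable intersection number, minus the sum over 7-branes of the product of the net numbers of 5-branes that the two subwebs end there.

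Consider the monopole operator with flux $(1^{d_i},0^{d_i'})$ at node $i$, where $d_i+d_i'=m_i$. The monopole formula \cite{CHZ} gives
\begin{equation}
 J=\frac12\sum_{i<j}\gamma_i\cdot\gamma_j\,(d_id_j'+d_i'd_j)+\frac12\sum_i\gamma_i\cdot\gamma_i\,d_id_i'=\frac12\,\gamma\cdot\gamma'~,
\end{equation}
where $\gamma=\sum d_i\gamma_i$ and $\gamma'=\sum d_i'\gamma_i$. Take $\gamma$ to be the junction with polygon $Q$, ending on $k_\ell$ of the 7-branes of leg $\ell$, and $\gamma'$ the junction with polygon $Q'$, ending on the others. No 7-brane contributes to the pairing, and the stable intersection number is the mixed area. This gives (\ref{main}). The choices of $k_\ell$ out of $N_\ell$ 7-branes supply the weights of $\Lambda^{k_\ell}$.

\subsection{The $T_N$ and $Y_N$ theories}

If $P$ is a triangle, then $Q=\nu P$ with $\nu=k_\ell/N_\ell$ independent of $\ell$, and
\begin{equation}\label{tri}
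 \Delta=3\nu(1-\nu)\Area(P)~.
\end{equation}
For $T_N$ the area is $N^2/2$, and we recover (\ref{TNk}). For $Y_N$ the area is $N^2$, and $\nu=1/N$ gives the dimension $3(N-1)$ found from gauge theory in \cite{BRU}.

\subsection{The $+_{N,M}$ and $X_{N,M}$ theories}

For $+_{N,M}$ the polygons $P$ and $Q$ are rectangles of sizes $N\times M$ and $k\times l$. For $X_{N,M}$ all areas are doubled. The operators of \cite{BRU} are $(k,l)=(1,0)$ and $(0,1)$, up to the convention for conjugating the representations on opposite legs.

To account for the $SO(10)$ currents of $+_{2,2}$, a quadrifundamental operator of dimension $\frac34NM$ was conjectured in \cite{BRU}. In (\ref{main}) this dimension occurs at $(k,l)=(N/2,M/2)$, whereas the quadrifundamental $(k,l)=(1,1)$ has $\Delta=\frac32(N+M-2)$. The two coincide for $N=M=2$.

\section{Type IIB warped $AdS_6$ solutions}\label{sec:sugra}

\subsection{Review of the solutions}

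We follow the conventions of \cite{DGU,BRU}. The surface $\Sigma$ is the upper half plane, with poles $r_1>\dots>r_L$ on its boundary, and
\begin{equation}
 \cA_\pm=\cA^0_\pm+\sum_\ell Z_\pm^\ell\ln(w-r_\ell)~,\qquad
 Z_+^\ell=-\overline{Z_-^\ell}=\tfrac34\alpha'N_\ell n_\ell~,\qquad \overline{\cA^0_\pm}=-\cA^0_\mp~.
\end{equation}
Let $\Phi=\cA_++\bar\cA_-$ and $\Lambda=\cA_+-\bar\cA_-$. The real functions $\kappa^2$, $\cG$ and $T>0$ are given by
\begin{equation}\label{defs}
 \kappa^2=|\partial\cA_-|^2-|\partial\cA_+|^2~,\qquad
 \partial\cG=\bar\Lambda\,\partial\cA_++\Lambda\,\partial\cA_-~,\qquad
 T^2=1+\frac{2|\partial\cG|^2}{3\kappa^2\cG}~.
\end{equation}
In a regular solution $\kappa^2$ and $\cG$ are positive in the interior, and $\cG$ tends to zero on $\partial\Sigma$, including at the poles \cite{DGU}. The Einstein-frame metric and the two-form are
\begin{equation}
 ds^2=\sqrt{6\cG T}\left[ds^2_{AdS_6}+\frac{ds^2_{S^2}}{9T^2}+\frac{2\kappa^2}{3\cG}|dw|^2\right],\qquad
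 B_2+iC_{(2)}^{\rm RR}=\cC\vol_{S^2}~.
\end{equation}
It follows from (\ref{defs}) that there is a function $V$ with $\partial\cG\,\bar\partial\bar\cA_-=\frac12\kappa^2(V+\Lambda)$ and $\bar\partial\cG\,\partial\cA_+=\frac12\kappa^2(V-\Lambda)$. Substituting this into the expressions of \cite[sec.~3.1]{BRU}, where $T=(1+R)/(1-R)$, gives
\begin{equation}\label{CB}
 \cC=-\frac{2i}{3}\left(\Phi-\frac{V}{3T^2}\right),\qquad
 B\equiv\frac{1+i\tau}{1-i\tau}=\frac{T\Lambda-V}{T\bar\Lambda+\bar V}~.
\end{equation}

\subsection{Polygon coordinates}

With $\ell_0=\frac32\pi\alpha'$, define
\begin{align}
 x&=\frac{\Phi}{\ell_0}=\frac1\pi\sum_\ell N_\ell e_\ell\arg(w-r_\ell)~,\qquad\qquad u=\frac{\cG}{2\ell_0^2}~,\nonumber\\
 \xi&=-\frac{\Lambda}{\ell_0}=\text{const}-\frac1\pi\sum_\ell N_\ell n_\ell\ln|w-r_\ell|~.\label{xxi}
\end{align}
The coordinate $x$ labels the faces of the 5-brane web \cite{U2}. Real doublets of this kind were used in \cite{MSV}, and their M-theory meaning is discussed in \cite{KU}.

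The Jacobians of $x$ and $\xi$ with respect to $w$ both equal $-\kappa^2/\ell_0^2$. The map $x$ sends the boundary segment between $r_\ell$ and $r_{\ell+1}$ to $v_\ell$, and an infinitesimal semicircle around $r_\ell$ to side $\ell$ of $P$. It is a local diffeomorphism whose boundary values wind once around $P$, so it is a diffeomorphism onto the interior of $P$. From (\ref{defs}),
\begin{equation}\label{MA}
 du=-\xi\cdot dx~,\qquad h\equiv d\xi\cdot dx=\frac{\kappa^2}{\ell_0^2}|dw|^2~,\qquad
 h_{ij}=-\frac{\partial^2u}{\partial x^i\partial x^j}~,\qquad\det h_{ij}=1~.
\end{equation}
Thus $u$ is strictly concave inside $P$ and vanishes on $\partial P$. We write $H=h^{-1}$. Then $V=H\Lambda$ and $T^2=1+H(\xi,\xi)/(3u)$, and the fields become
\begin{align}
 ds^2&=f_6^2\left[ds^2_{AdS_6}+\frac{d\theta^2+\sin^2\!\theta\,d\phi^2}{9T^2}+\frac{h}{3u}\right],&
 f_6^4&=12\ell_0^2\,uT~,\label{metric}\\
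 \cC&=-i\pi\alpha'c~,& c&=x+\frac{H\xi}{3T^2}~.\label{c}
\end{align}

A $(p,q)$ string has tension $\sqrt{m(e,e)}/(2\pi\alpha')$, where $e=-p+iq$ and
\begin{equation}
 m(e,e)=\frac{|p-q\tau|^2}{\Im\tau}=\frac{|e+B\bar e|^2}{1-|B|^2}
 =\frac{T^2(\Lambda\cdot e)^2+(V\times e)^2}{T\,\Lambda\cdot V}~.
\end{equation}
Since $\det h=1$, we have $(V\times e)^2=h(e,e)\,\Lambda\cdot V-(\Lambda\cdot e)^2$. Hence
\begin{equation}\label{m}
 m_{ij}=\frac1T\left(h_{ij}+\frac{\xi_i\xi_j}{3u}\right),\qquad\det m=1~.
\end{equation}

\subsection{Behavior near poles and the Ronkin function}\label{sec:W}

On $\partial\Sigma$ one has $c=x$. Along the semicircle $w=r_\ell+\epsilon e^{i\vartheta}$, eq.~(\ref{xxi}) and the near-pole three-form \cite[sec.~3.2]{BRU} give
\begin{equation}\label{pole}
 dx\to\tfrac1\pi N_\ell e_\ell\,d\vartheta~,\qquad dc\to\tfrac2\pi N_\ell e_\ell\sin^2\!\vartheta\,d\vartheta\qquad(\epsilon\to0)~.
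\end{equation}
In particular, $n_\ell\cdot x$ and $n_\ell\cdot c$ both tend to $s_P(n_\ell)$ at the pole.

By strict concavity, $\xi=-\nabla u$ is a second global coordinate. Call its range $\cD$, and define on all of $\RR^2$ the convex function
\begin{equation}
 W(\xi)=\max_{x\in P}\big(\xi\cdot x+u(x)\big)~.
\end{equation}
In the terminology of \cite{Kr}, $\cD$ is an amoeba and $W$ its Ronkin function. The maximum is attained inside $P$ exactly when $\xi\in\cD$. So $W=s_P$ outside $\cD$, while in $\cD$
\begin{equation}\label{W}
 \nabla W=x~,\qquad D^2W=H~,\qquad W-\xi\cdot\nabla W=u~,\qquad 0<W-s_P\le u~.
\end{equation}
We will use three further properties.
\begin{itemize}
\item $W-s_P\to0$ at infinity, because $\xi$ diverges only at the poles, where $u\to0$.
\item Each ray $\xi=sn_\ell$, $s\ge0$, lies in $\cD$. Indeed, $\xi\cdot x$ is maximal on side $\ell$, where the inward derivative of $u$ is $+\infty$ by (\ref{xxi}). The maximum of $\xi\cdot x+u$ is therefore interior. By (\ref{xxi}) the ray ends at the pole $r_\ell$.
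\item $W$ is $C^1$ on $\RR^2$. The maximizer is unique in $\cD$, and outside $\cD$ it is a single vertex because $\xi$ is on none of the rays.
\end{itemize}

\subsection{A convexity property of three-pole solutions}

For $L=3$ we claim that, for every constant direction $\hat t$,
\begin{equation}\label{fourth}
 (\hat t\cdot\nabla)^4\,W\ge0\qquad\text{in }\cD~.
\end{equation}
If $\hat t$ and $\hat n$ are orthonormal, then $H(\hat t,\hat t)=h(\hat n,\hat n)$. So (\ref{fourth}) says that \emph{$h(\hat n,\hat n)$ is convex along every segment in $\cD$ orthogonal to $\hat n$.} This resembles the condition of Ma, Trudinger and Wang \cite{MTW}.

To prove it, rotate the axes so that $\hat t=(1,0)$. By continuity we may assume that no $n_\ell$ is parallel to $\hat t$. By (\ref{xxi}), $\Xi_1=\xi_1-ix^2$ and $\Xi_2=\xi_2+ix^1$ are holomorphic. Each $d\Xi_j$ is $dw/\prod_\ell(w-r_\ell)$ times a real polynomial of degree at most one. Hence $\sigma=-d\Xi_1/d\Xi_2$ is a real M\"obius function of $w$. Comparing poles and zeros,
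\begin{equation}
 d\Xi_2=\frac{d\sigma}{\Pi(\sigma)}~,\qquad\Pi(\sigma)=\Pi_0\prod_{\ell=1}^3(\sigma-\sigma_\ell)~,\qquad \Pi_0,\sigma_\ell\in\RR~.
\end{equation}
On a line of constant $\xi_2$ use $x^1$ as the parameter, with a dot for the derivative. Then $\dot\sigma=i\Pi$ and $g\equiv1/W_{11}=\dot\xi_1=\Im\sigma>0$. It follows that $\dot g=\Re\Pi$ and $\ddot g=-\Im(\Pi\Pi')$. With $\beta_\ell=\arg(\sigma-\sigma_\ell)$ and $\beta=\sum\beta_\ell$,
\begin{align}
 g^5\,W_{1111}=3\dot g^2-g\ddot g
 &=|\Pi|^2\Big[3\cos^2\!\beta+\sum_{\ell=1}^3\sin\beta_\ell\sin(2\beta-\beta_\ell)\Big]\nonumber\\
 &=|\Pi|^2\sum_{\ell=1}^3\cos^2(\beta-\beta_\ell)\ \ge\ 0~.
\end{align}

\section{BPS states from supergravity}\label{sec:bps}

All probes are static and sit at the center of global $AdS_6$, where $g_{tt}=-f_6^2$. Their energy is the dimension $\Delta$ of the dual operator. We write $\zeta=\cos\theta$.

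\subsection{String webs in warped $AdS_6$}

A string web is an oriented graph with a charge $e$ on each edge, conserved at the vertices. Let the total charge flowing into the pole $r_\ell$ be $k_\ell e_\ell$. Extending along $S^2$ only adds energy. For a web at a point of $S^2$, eqs.~(\ref{metric}) and (\ref{m}) give
\begin{equation}
 \Delta=\frac32\sum_{\rm edges}\int|dx|_h\sqrt{|e|_h^2+\frac{(\xi\cdot e)^2}{3u}}\ \ge\ \frac32\sum_{\rm edges}\int dx\times e~,
\end{equation}
where we used $\det h=1$. On the right the vertices cancel by charge conservation, and the poles give
\begin{equation}\label{strings}
 \Delta\ge\frac32\sum_\ell k_\ell\,s_P(n_\ell)=\frac32\,Q\cdot P~.
\end{equation}

Now place $k_\ell$ strings on each ray $\xi=sn_\ell$, joined at $\xi=0$. By sec.~\ref{sec:W} this is a web in $\Sigma$ with the right end points. On each ray $\xi\cdot e_\ell=0$ and $h(e_\ell,dx)=e_\ell\cdot d\xi=0$, while $dx\times e_\ell=H(n_\ell,n_\ell)\,ds>0$. So (\ref{strings}) is saturated.

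The $R$-charge formula of \cite[sec.~4.1.3]{BRU} reads
\begin{equation}\label{Jstring}
 J=\frac12\sum_{\rm edges}\int\zeta\,dc\times e~.
\end{equation}
For the web at $\theta=0$ it equals $\frac12Q\cdot P$ by (\ref{pole}). This establishes (a), and contains all the string dimensions found in \cite{BRU} for solutions without monodromy.

\subsection{D3-branes in warped $AdS_6$}\label{sec:D3}

\subsubsection{Energy functional}

In the Hamiltonian form of the D3-brane action \cite{BT,MT}, the magnetic field and the electric displacement form a doublet of spatial two-forms $\cF^i$. We use the same basis for the doublet as for $e$. The string charge through a surface is $\int\cF/(4\pi^2\alpha')$, and the Bianchi identity and Gauss law combine into
\begin{equation}\label{Bianchi}
 d\cF=\pi\alpha'\,dc\wedge\vol_{S^2}~.
\end{equation}
As a check, a D3-brane surrounding the pole $r_\ell$ emits the string charge $N_\ell e_\ell$. With induced spatial metric $\gamma$, the energy of a brane at rest is the Born--Infeld expression
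\begin{equation}\label{Ham}
 \Delta=T_3\int d^3\sigma\,f_6\sqrt{\det\gamma+\gamma_{ab}\,m_{ij}{\cal B}^{ia}{\cal B}^{jb}+\gamma^{ab}{\cal P}_a{\cal P}_b}~,
 \qquad T_3=\frac{1}{(2\pi)^3\alpha'^2}~.
\end{equation}
Here ${\cal B}^{ia}=\frac12\epsilon^{abc}\cF^i_{bc}$, and ${\cal P}_a=\epsilon_{abc}{\cal B}^{1b}{\cal B}^{2c}$ is the Poynting vector. There is no five-form in the background.

We call a D3-brane \emph{axisymmetric} if it wraps the $\phi$ circle over a surface $S$ mapped to the space of $(x,\theta)$, with $\cF=\pi\alpha'f\wedge d\phi$ for a doublet of one-forms $f$ on $S$. This is the general flux invariant under rotations in $\phi$ and under $(\phi,\cF)\to(-\phi,-\cF)$. Both are symmetries of (\ref{Bianchi}) and (\ref{Ham}), so a smooth critical point in this class solves the full equations of motion. We do not assume that $S$ is a graph over $\Sigma$.

On a simply connected $S$, (\ref{Bianchi}) is solved by $f=dz-c\,d\zeta$ with a doublet of functions $z$. Using $\det m=1$, the energy becomes
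\begin{align}
 \Delta&=2\pi T_3\int_S f_6\sqrt{g_{\phi\phi}}\,\sqrt{\det\Big(\gamma_S+\frac{(\pi\alpha')^2}{g_{\phi\phi}}\,m(f,f)\Big)}=\frac32\int_S\sqrt{\det\mathfrak g}~,\label{area}\\
 2\sin\theta\;\mathfrak g&=\sin^2\!\theta\,h(dx,dx)+\frac{u\,d\zeta^2}{3T^2}+T\,m(f,f)~,
\end{align}
where we inserted (\ref{metric}) and used $2\pi T_3\cdot\frac83\ell_0^2=\frac32$.

The function $T$ drops out of $\mathfrak g$. To see this, set $\hat f=dz-x\,d\zeta$, so that $f=\hat f-H\xi\,d\zeta/(3T^2)$. Since $m(H\xi,\cdot)=T\xi$ and $H(\xi,\xi)=3u(T^2-1)$,
\begin{equation}
 \frac{u\,d\zeta^2}{3T^2}+T\,m(f,f)=h(\hat f,\hat f)+\frac{(\xi\cdot\hat f-u\,d\zeta)^2}{3u}~.
\end{equation}
We now trade $x$ and $z$ for two planar vectors $a$ and $b$,
\begin{equation}
 x=a+b~,\qquad z=(1+\zeta)a-(1-\zeta)b~,\qquad\hat f=(1+\zeta)\,da-(1-\zeta)\,db~.
\end{equation}
The cross terms between $da$ and $db$ cancel. With $\mu=\sin^2(\theta/2)$ and $du=-\xi\cdot dx$ we find
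\begin{equation}\label{g}
 \boxed{\ \mathfrak g=\cot\tfrac\theta2\;h(da,da)+\tan\tfrac\theta2\;h(db,db)+\frac{2\eta^2}{3u\sin\theta}~,\qquad
 \eta=d(\mu u)+\xi\cdot da~.\ }
\end{equation}

\subsubsection{Boundary conditions}

A thickened string junction corresponds to a disc $S$ with $L$ ends, which run to the poles in cyclic order. On the boundary arc between ends $\ell$ and $\ell+1$ the $\phi$ circle must shrink, and regularity of $\cF$ requires $f$ to vanish along the arc. There $f=2\,da$ if $\theta=0$, and $f=-2\,db$ if $\theta=\pi$. Moreover, only strings of type $e_\ell$ can end on the pole $r_\ell$. We therefore impose the following.
\begin{enumerate}
\item[(i)] There are constants with $a_\ell+b_\ell=v_\ell$ such that each point of arc $\ell$ has either $\theta=0$ and $a=a_\ell$, or $\theta=\pi$ and $b=b_\ell$, or lies on $\partial\Sigma$ with $(a,b)=(a_\ell,b_\ell)$.
\item[(ii)] End $\ell$ is crossed by cuts lying over shrinking semicircles around $r_\ell$. Along these cuts the total variations of $n_\ell\cdot a$ and $n_\ell\cdot b$ tend to zero, and those of $e_\ell\cdot a$ and $e_\ell\cdot b$ stay bounded.
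\end{enumerate}
It follows that, for some numbers $k_\ell$,
\begin{equation}
 a_\ell-a_{\ell-1}=k_\ell e_\ell~,\qquad b_\ell-b_{\ell-1}=(N_\ell-k_\ell)e_\ell~.
\end{equation}

To interpret $k_\ell$, let $\delta=c-x$, $\tilde a=a+\mu\delta$ and $\tilde b=b+(1-\mu)\delta$. Then
\begin{equation}
 \cF=2\pi\alpha'\,d\tilde a\wedge d\phi-\pi\alpha'(1-\zeta)\,dc\wedge d\phi~.
\end{equation}
The last term is the background potential in a gauge regular at $\theta=0$, so the first is the quantized field strength. Its string charge through a cut with both ends at $\theta=0$ is $k_\ell e_\ell$. Thus $k_\ell$ counts the strings ending on the pole. We take $0\le k_\ell\le N_\ell$, so that $a_\ell$ and $b_\ell$ are the vertices of $Q$ and $Q'$.

The map $(\theta,a,b)\to(\pi-\theta,b,a)$ sends $\eta\to-\eta$ and preserves $\mathfrak g$. This is the bulk origin of the symmetry $k_\ell\leftrightarrow N_\ell-k_\ell$.

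\subsubsection{Scaling dimension and charge}

Let $\alpha^i$ and $\beta^i$ be the components of $\sqrt{\cot(\theta/2)}\,da$ and $\sqrt{\tan(\theta/2)}\,db$ in an oriented $h$-orthonormal frame. Regarding two-forms on $S$ as densities, the Pl\"ucker relation gives
\begin{align}
 \det\sum_i(\alpha^i\alpha^i+\beta^i\beta^i)={}&(\alpha^1\wedge\beta^2-\alpha^2\wedge\beta^1)^2+(\alpha^1\wedge\beta^1+\alpha^2\wedge\beta^2)^2\nonumber\\
 &+(\alpha^1\wedge\alpha^2-\beta^1\wedge\beta^2)^2~.
\end{align}
Because $\det h=1$, the first bracket is the closed form
\begin{equation}
 \Omega=da^1\wedge db^2-da^2\wedge db^1=d(a\times db)~.
\end{equation}
The second is $h_{ij}\,da^i\wedge dx^j=da^i\wedge d\xi_i=-d\eta$. So (\ref{g}) implies $\sqrt{\det\mathfrak g}\ge\Omega$. Equality holds if $\Omega\ge0$ and the BPS equations
\begin{equation}\label{BPS}
 d(\mu u)+\xi\cdot da=0~,\qquad(1-\mu)\,da^1\wedge da^2=\mu\,db^1\wedge db^2
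\end{equation}
are satisfied.

We evaluate $\int_S\Omega$ by Stokes' theorem, truncating $S$ along the cuts. By (i), $(a-a_\ell)\times db$ vanishes on arc $\ell$. By (ii), its integral over cut $\ell$ tends to zero. If $\hat b_\ell$ is the value of $b$ at the start of cut $\ell$, then
\begin{equation}
 \int_S\Omega=\lim\sum_\ell a_\ell\times(\hat b_{\ell+1}-\hat b_\ell)=\lim\sum_\ell k_\ell\,n_\ell\cdot\hat b_\ell=\sum_\ell k_\ell\,s_{Q'}(n_\ell)~.
\end{equation}
With (\ref{mixed}) and (\ref{area}) this is the bound
\begin{equation}\label{bound}
 \Delta\ge\tfrac32\,Q\cdot Q'~.
\end{equation}

The $R$-charge receives three contributions. They come from the Poynting momentum, from the coupling (\ref{Jstring}) of the dissolved strings, and from the four-form fluctuation that accompanies the $R$-symmetry gauge field:
\begin{equation}\label{JD3}
 J=\frac14\int_S\Big[-f^1\wedge f^2+\zeta\,\epsilon_{ij}\,dc^i\wedge f^j+(1-\zeta^2)\,dc^1\wedge dc^2\Big]~.
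\end{equation}
The first coefficient has magnitude $2\pi T_3(\pi\alpha')^2=\frac14$. The second follows from (\ref{Jstring}), since the string flux is $f/2$. The generator of a rotation is stationary on configurations which that rotation leaves invariant, so the integrand must be closed when $df=-dc\wedge d\zeta$. This confirms the relative size of the first two terms and fixes their relative sign. It also fixes the third, up to a gauge transformation of the four-form.

Substituting $c=\tilde a+\tilde b$ and $f=(1+\zeta)d\tilde a-(1-\zeta)d\tilde b$, the bracket in (\ref{JD3}) becomes
\begin{equation}
 2\,d(\tilde a\times d\tilde b)=2\Omega+2\,d\Big[\delta\times\big((1-\mu)\,da+\mu\,db+\mu(1-\mu)\,d\delta\big)\Big]~.
\end{equation}
The one-form in square brackets vanishes on the arcs by (i). Its integral over the cuts tends to zero by (ii) and (\ref{pole}). Therefore $J=\frac12Q\cdot Q'$, which completes (b). Any brane saturating (\ref{bound}) has $\Delta=3J$.

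\subsection{The equatorial D3-brane}

For any junction take $S=\Sigma$ and
\begin{equation}
 \theta=\frac\pi2~,\qquad a=b=\frac x2~.
\end{equation}
The first equation in (\ref{BPS}) reduces to $du=-\xi\cdot dx$, and the second is trivial. The boundary conditions hold with $Q=Q'=P/2$, and flux quantization requires even $N_\ell$. The brane has $\cF=0$ and is smooth, being the fixed locus of $\theta\to\pi-\theta$. Since $\mathfrak g=h/2$,
\begin{equation}
 \Delta=\tfrac34\Area(P)~.
\end{equation}
This proves (c). It gives $\frac38N^2$ for $T_N$ and $\frac34NM$ for $+_{N,M}$, in agreement with sec.~\ref{sec:cft}.

\subsection{The $T_N$ and $Y_N$ solutions}

Let $P$ be any triangle and $Q=\nu P$. By the reflection symmetry we may assume $0<\nu\le\frac12$. For a function $\psi(\xi)$ write $U[\psi]=\psi-\xi\cdot\nabla\psi$, so that $U[W]=u$. The ansatz
\begin{equation}\label{ansatz}
 a=\nabla\psi~,\qquad b=\nabla(W-\psi)~,\qquad\mu=U[\psi]/u
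\end{equation}
solves the first BPS equation identically. The second becomes
\begin{equation}\label{PDE}
 E[\psi]\equiv U[W-\psi]\det D^2\psi-U[\psi]\det D^2(W-\psi)=0~.
\end{equation}
Call a function $\psi$ on $\RR^2$ \emph{admissible} if
\begin{equation}
 \nu s_P\le\psi\le\nu W\qquad\text{and}\qquad W-\psi\ \text{ is convex}.
\end{equation}
We will show that \emph{there is a convex admissible $\psi$ which is smooth and solves (\ref{PDE}) on $S=\{\psi>\nu s_P\}$}, and then that it describes the desired D3-brane.

\subsubsection{Convex envelopes}\label{sec:env}

Let $\psi$ be admissible, and let $\hat\psi$ be the largest convex function below it. We first prove that \emph{$\hat\psi$ is differentiable and admissible}. This is the only step that uses (\ref{fourth}). The bounds $\nu s_P\le\hat\psi\le\nu W$ are clear.

Suppose that an affine function $\lambda\le\psi$ equals $\psi$ at $\xi$. Since $W-\psi$ is convex, $\psi$ lies below $W$ minus an affine function, with equality at $\xi$. This $C^1$ upper bound must be tangent to $\lambda$ there. Hence $\lambda$ is unique, and
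\begin{equation}\label{touch}
 (\psi-\lambda)(\xi+y)\le W(\xi+y)-W(\xi)-y\cdot\nabla W(\xi)~.
\end{equation}

For an affine function $\lambda$ supporting $\hat\psi$, consider the closed convex set $F_\lambda=\{\hat\psi=\lambda\}$. It contains no line, since $\hat\psi\ge\nu s_P$, so it has extreme points. At each of them $\hat\psi=\psi$, because an extreme point of the closed convex hull of a closed set, here the epigraph of $\psi$, belongs to that set. (This is immediate for exposed points, and follows in general from \cite[Thm.~18.6]{R}.) If $\lambda$ and $\lambda'$ support $\hat\psi$ at the same point, both touch $\psi$ at an extreme point of $F_{(\lambda+\lambda')/2}$, so $\lambda=\lambda'$. Thus $\hat\psi$ is differentiable.

The three closed convex sets $C_\ell=\{\hat\psi=\nu v_\ell\cdot\xi\}$ cover the complement of $\cD$. Take $\xi_*$ outside them, with tangent function $\lambda$. By differentiability $F_\lambda$ meets no $C_\ell$, so $F_\lambda\subset\cD$. It is also bounded: on a ray in $F_\lambda$, the function $\lambda-\nu s_P$ would be concave, positive and tend to zero, which is impossible. We claim that
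\begin{equation}\label{second}
 (\hat\psi-\lambda)(\xi_*+y)\le\tfrac12H_*(y,y)+o(|y|^2)~,
\end{equation}
where subscripts indicate the point of evaluation.

This is trivial if $\xi_*$ is an interior point of $F_\lambda$, and follows from (\ref{touch}) if it is an extreme point. Otherwise $\xi_*=t_+\xi_++t_-\xi_-$ with extreme points $\xi_\pm$, where $t_\pm>0$ and $t_++t_-=1$. Let $\hat n$ be the unit normal to this segment. By (\ref{fourth}),
\begin{equation}
 \bar h\equiv t_+h_+(\hat n,\hat n)+t_-h_-(\hat n,\hat n)\ \ge\ h_*(\hat n,\hat n)~.
\end{equation}
By the inverse function theorem, nearby points can be written as
\begin{equation}
 \xi_*+y=\sum_\pm(t_\pm\pm\epsilon)\,(\xi_\pm+s\,h_\pm\hat n)~,
\end{equation}
with $s,\epsilon={\cal O}(|y|)$ and $\hat n\cdot y=s\bar h+{\cal O}(|y|^2)$. Convexity of $\hat\psi$, together with (\ref{touch}) at $\xi_\pm$, gives
\begin{equation}
 (\hat\psi-\lambda)(\xi_*+y)\le\tfrac12s^2\bar h+o(|y|^2)=\frac{(\hat n\cdot y)^2}{2\bar h}+o(|y|^2)~.
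\end{equation}
Since $(\hat n\cdot y)^2\le h_*(\hat n,\hat n)H_*(y,y)$, this proves (\ref{second}).

Now restrict $W-\hat\psi$ to a line. Outside the $C_\ell$ its lower symmetric second derivative is nonnegative by (\ref{second}), so it is convex on each interval there. On $C_\ell$ it is $W$ minus a linear function. The line is thus divided into finitely many intervals of convexity, and the function is differentiable where they meet. So $W-\hat\psi$ is convex.

\subsubsection{Solving the BPS equation}

Let $\cS$ be the set of admissible functions with the following property: whenever a smooth $\varphi$ touches the function locally from below at a point of $\cD$ where $D^2\varphi>0$, one has $E[\varphi]\le0$ at that point. Note that $E[\varphi]$ increases with $D^2\varphi$ in the range $0\le D^2\varphi\le H$, as long as $U[\varphi]$ and $U[W-\varphi]$ are nonnegative. Since
\begin{equation}
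 E[\nu W]=u\,\nu(1-\nu)(2\nu-1)\le0~,
\end{equation}
we have $\nu W\in\cS$. Define $\psi$ as the pointwise infimum of $\cS$.

\paragraph{Step 1: $\psi\in\cS$.} It is admissible, since $W-\psi$ is a supremum of convex functions. Let $\varphi$ touch it from below at $\xi_*$ with $D^2\varphi>0$. Subtracting $|\xi-\xi_*|^4$ makes the contact strict. Choose $\psi_j\in\cS$ with $\psi_j(\xi_*)\to\psi(\xi_*)$. Then $\psi_j-\varphi$ has local minima $\epsilon_j\to0$ at points tending to $\xi_*$. At those points $E[\varphi+\epsilon_j]\le0$, and the limit gives $E[\varphi]\le0$ at $\xi_*$.

\paragraph{Step 2: $\psi$ is convex.} The envelope $\hat\psi$ is admissible by sec.~\ref{sec:env}. If $\varphi$ touches $\hat\psi$ from below with $D^2\varphi>0$, the corresponding $F_\lambda$ is a single point. There $\hat\psi=\psi$, so $\varphi$ also touches $\psi$, and $E[\varphi]\le0$. Hence $\hat\psi\in\cS$, and $\psi=\hat\psi$ by minimality.

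Both $\psi$ and $W-\psi$ are now convex. So $\psi$ is locally $C^{1,1}$ in $\cD$, with
\begin{equation}\label{C11}
 0\le D^2\psi\le H~.
\end{equation}
The two functions differ from $\nu s_P$ and $(1-\nu)s_P$ by bounded amounts, so their gradients lie in $Q$ and $Q'$. Consequently
\begin{equation}\label{Upos}
 U[\psi]\ge\psi-\nu s_P~,\qquad U[W-\psi]\ge W-\psi-(1-\nu)s_P\ge(1-\nu)(W-s_P)~.
\end{equation}
Both are positive on $S=\{\psi>\nu s_P\}\subset\cD$, so $0<\mu<1$ there.

\paragraph{Step 3: $E[\psi]=0$ almost everywhere in $S$.} Let $\psi$ be twice differentiable at $\xi_*\in S$, with second-order Taylor polynomial $\varphi$. If $E[\varphi]>0$ at $\xi_*$, then $D^2\varphi>0$, and $\varphi-\epsilon|\xi-\xi_*|^2$ contradicts $\psi\in\cS$ for small $\epsilon$.

If $E[\varphi]<0$ at $\xi_*$, then $D^2\varphi<H_*$. Put $\chi=\varphi+\epsilon|\xi-\xi_*|^2-\epsilon'$. Choose $\epsilon>0$ small, then a small ball around $\xi_*$, then $\epsilon'>0$ small. We can arrange that $\chi>\psi$ near the boundary of the ball, and that throughout the ball
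\begin{equation}
 0<D^2\chi<H~,\qquad0<U[\chi]<u~,\qquad\chi>\nu s_P~,\qquad E[\chi]<0~.
\end{equation}
Replace $\psi$ by $\min(\psi,\chi)$ in the ball. The result is admissible. It lies in $\cS$, since a test function touching the minimum from below touches $\psi$ or $\chi$. But it is smaller than $\psi$ at $\xi_*$, a contradiction.

\paragraph{Step 4: $\psi$ is smooth in $S$.} The equation reads $(1-\mu)\det D^2\psi=\mu\det(H-D^2\psi)$, with $\mu$ locally Lipschitz. Its linearization in $D^2\psi$ has the coefficient matrix
\begin{equation}
 (1-\mu)\cof D^2\psi+\mu\cof(H-D^2\psi)\ \ge\ \min(\mu,1-\mu)\,h~.
\end{equation}
On compact subsets of $S$, the difference quotients of $\psi$ are therefore uniformly bounded strong solutions of uniformly elliptic linear equations, with bounded measurable coefficients and uniformly bounded right-hand sides. In two dimensions such solutions obey a uniform interior $C^{1,\alpha}$ estimate \cite{Ni}, \cite[ch.~12]{GT}. Thus $\psi\in C^{2,\alpha}_{\rm loc}(S)$, and Schauder theory gives smoothness.

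\subsubsection{D3-brane embeddings}

The domain $S$ is the complement of the three disjoint closed convex sets $C_\ell$. It contains the three rays $\xi=sn_\ell$, because the differentiable function $\psi$ cannot touch $\nu s_P$ at a kink. It is star-shaped, because $U[\psi]\ge0$ makes $(\psi-\nu s_P)/|\xi|$ nonincreasing along rays. So $S$ is a disc with three ends, and (\ref{ansatz}) describes a tube enclosing the string junction of sec.~4.1.

On $\partial C_\ell$ we have $a=\nu v_\ell$ and $U[\psi]=0$. Such a point either lies in $\cD$ and has $\theta=0$, or lies on $\partial\Sigma$ and has $x=v_\ell$. This is condition (i).

For (ii), a small semicircle around $r_\ell$ runs from $C_{\ell-1}$ to $C_\ell$ and so contains a cut. By (\ref{C11}), $|da|_h\le|dx|_h$. For a constant vector $y$ we have $h(y,dx)=d(y\cdot\xi)$, and $h$ is conformal to $|dw|^2$. Therefore
\begin{equation}
 |y\times da|\le|y|_h\,|dx|_h=2\,|\partial_w(y\cdot\xi)|\,|dw|~,
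\end{equation}
and likewise for $b$. By (\ref{xxi}), $\partial_w(y\cdot\xi)$ is regular at $r_\ell$ for $y=e_\ell$ and has a simple pole for $y=n_\ell$. This gives (ii).

Finally,
\begin{equation}
 \Omega=\big[\det D^2W-\det D^2\psi-\det D^2(W-\psi)\big]\,d^2\xi~.
\end{equation}
By (\ref{C11}) this is positive unless $D^2\psi=0$ or $D^2\psi=H$, and (\ref{PDE}) excludes both in $S$. The brane is therefore calibrated.

Its energy can also be computed without Stokes' theorem. The form $\Omega$ vanishes almost everywhere on $\cD\setminus S$. The gradients of the convex functions $W$, $\psi$ and $W-\psi$ cover the interiors of $P$, $Q$ and $Q'$, and map the complement of $\cD$ to the vertices. Hence
\begin{equation}
 \Delta=\frac32\int_\cD\Omega=\frac32\big[1-\nu^2-(1-\nu)^2\big]\Area(P)=3\nu(1-\nu)\Area(P)~.
\end{equation}
This proves (d) and agrees with (\ref{tri}). With $\nu=k/N$,
\begin{equation}
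 \Delta_{T_N}=\tfrac32\,k(N-k)~,\qquad\Delta_{Y_N}=3\,k(N-k)~,\qquad J=\tfrac13\Delta~.
\end{equation}

\end{document}
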